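\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\title[Optimal unbalanced Sobolev inequalities]{Optimal constants in unbalanced convex Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kondratyev and Vorotnikov bounded the relative entropies of a family of Hellinger-Kantorovich gradient flows by their productions. Their theorem concerns densities with mass bounded below and entropy bounded above, on bounded domains with a relative isoperimetric inequality, and its constant is not specified. We show that these inequalities hold if and only if the equilibrium measure has a spectral gap, and we find exactly the best constant guaranteed by a given gap and a given mass. On their domains we determine the order of the optimal constant as the mass tends to zero, for every nonlinearity, every entropy and every dimension. For power nonlinearities and an arbitrary equilibrium measure, we describe this order by the spectral profile.
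\end{abstract}

\maketitle

\noindent\textbf{MSC [2020] 26D10, 35K57, 35B40, 49Q22}

\section{Introduction}

In unbalanced optimal transport \cite{KMV,LMS,CPSV}, mass can be created and destroyed as well as moved. The resulting Hellinger-Kantorovich geometry turns many reaction-diffusion equations into gradient flows. Their trend to equilibrium is governed by functional inequalities in which reaction and diffusion act together. We determine when the inequalities introduced by Kondratyev and Vorotnikov \cite{KV} hold and how large their constants are.

The underlying equation is
\begin{equation}\label{eq:pde}
\partial_t\rho=\Div\big(\rho\nabla g(r)\big)-\rho\, g(r),\qquad r=\rho/\rho_\infty,
\end{equation}
with no flux through the boundary. For us $\Omega\subset\R^d$ is any connected open set, possibly unbounded, and $\rho_\infty$ is a positive continuous probability density on $\Omega$. We write $\mu=\rho_\infty\,dx$. The \emph{spectral gap} of $\mu$ is the largest $\lambda\ge0$ such that
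\begin{equation}\label{eq:poinc}
\lambda\Var_\mu u\le\int_\Omega|\nabla u|^2\,d\mu\qquad(u\in H^1(\mu)),
\end{equation}
where $H^1(\mu)=\{u\in H^1_{\rm loc}(\Omega)\colon u,\nabla u\in L^2(\mu)\}$.

The nonlinearity $g$ and the entropy density $\psi$ satisfy
\begin{gather}
g\in C^1(0,\infty),\qquad g(1)=0,\qquad g'>0,\label{eq:g}\\
\psi\in C[0,\infty)\cap C^2(0,\infty),\qquad \psi(1)=\psi'(1)=0,\qquad \psi''(s)>0\ \ (s\ne1).\label{eq:psi}
\end{gather}
Put
\[
w(s)=g(s)\psi'(s),\qquad W(s)=sw(s),\qquad \Theta(s)=\int_0^s\sqrt{\xi g'(\xi)\psi''(\xi)}\,d\xi .
\]
The function $w$ vanishes at $1$, decreases on $(0,1]$ and increases on $[1,\infty)$. We assume throughout that
\begin{equation}\label{eq:zero}
W(0):=\lim_{s\to0}W(s)=0,\qquad \Theta(1)<\infty .
\end{equation}
These hypotheses are weaker than those of \cite{KV}, see Remark~\ref{rem:class}. The relative entropy and its production along \eqref{eq:pde} are
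\begin{equation}\label{eq:ED}
\E(r)=\int_\Omega\psi(r)\,d\mu,\qquad
\D(r)=\int_\Omega W(r)\,d\mu+\int_\Omega|\nabla\Theta(r)|^2\,d\mu .
\end{equation}
Our object is the largest constant $\kappa(m)\ge 0$ in the \emph{unbalanced convex Sobolev inequality}
\begin{equation}\label{eq:main}
\kappa(m)\,\E(r)\le\D(r)\qquad\text{whenever }\int_\Omega r\,d\mu\ge m .
\end{equation}

The main theorem of \cite{KV} (Theorem~3.5 there) assumes that $\psi$ is superlinear and that
\begin{equation}\label{eq:H}
\begin{gathered}
\Omega\text{ is bounded},\qquad 0<\inf\rho_\infty\le\sup\rho_\infty<\infty,\\
P(A;\Omega)\ge C_\Omega\min(|A|,|\Omega\setminus A|)^{1-1/d}\qquad(0<|A|<|\Omega|),
\end{gathered}
\end{equation}
where $P$ is the relative perimeter. It gives $\E\le C_U\D$ on every set $U$ of bounded densities with mass bounded below and entropy bounded above.

We prove that \eqref{eq:main} holds with positive constants if and only if $\lambda>0$ (Theorem~\ref{th:iff}). The best constant valid for all measures with gap at least $\lambda$ is that of a two-point space (Theorem~\ref{th:best}). Under \eqref{eq:H} we find the order of $\kappa(m)$ as $m\to0$ for all $g$, $\psi$ and $d$ (Theorem~\ref{th:order}). Theorem~\ref{th:profile} treats power functions and general $\mu$.

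\section{Background and discussion}

Equation \eqref{eq:pde} is the formal Hellinger-Kantorovich gradient flow of the entropy with $\psi'=g$. The first term of $\D$ comes from the Hellinger part of the metric, and the second from the Otto-Wasserstein part. The first vanishes on indicator functions and the second on constants. Moreover, $r\equiv m$ gives $\kappa(m)\le W(m)/\psi(m)$, which tends to zero with $m$. So the mass has to enter \eqref{eq:main}.

The first inequality of this kind, for the quadratic entropy, is the generalized Beckner inequality of Kondratyev, Monsaingeon and Vorotnikov \cite{KMV}. A general version on domains with the relative isoperimetric inequality is \cite[Theorem~2.1]{KV17}. It needs no a priori bound on the entropy, so we do not claim the mere removal of that bound under \eqref{eq:H} as new. Its proof is by contradiction, and quantitative constants are expressly left aside there. The mass-preserving, or spherical, flows of \cite{KV19} lead to a different inequality, which we do not consider.

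The basic examples are the \emph{power pairs}
\begin{equation}\label{eq:power}
g(s)=\frac{s^{\alpha-1}-1}{\alpha-1},\qquad \psi'(s)=\frac{s^{p-1}-1}{p-1},\qquad \alpha,p>0,\quad\alpha+p>1,
\end{equation}
with $\log s$ in place of the quotient when the parameter equals $1$. Mielke and Zhu \cite{MZ} studied $\alpha=p$. They showed that the inequality holds without any restriction on the mass exactly when $p\le1/2$; in that range \eqref{eq:zero} fails. For $p=1$ they obtained exponential decay of the entropy under a logarithmic Sobolev inequality, by separating the shape of the solution from its mass. Other convergence results for such flows use a pointwise lower bound on the initial ratio $r$ \cite{LSW}, Gaussian data \cite{LMTZ}, or log-concavity \cite{CP}.

For $\alpha=p=1$, Theorem~\ref{th:iff} gives, with an absolute constant $c>0$ and for $m\le 1$,
\[
c\,m\min(\lambda,1)\int_\Omega(r\log r-r+1)\,d\mu\le\int_\Omega\Big(\frac{|\nabla r|^2}{r}+r\log^2r\Big)d\mu
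\qquad\Big(\int_\Omega r\,d\mu\ge m\Big).
\]
Thus the unbalanced logarithmic Sobolev inequality is equivalent to the Poincar\'e inequality. The classical logarithmic Sobolev inequality shows up at the next order: it holds exactly when the factor $m$ can be improved to $m\log(1/m)$, see Corollary~\ref{cor:lsi}.

Under \eqref{eq:H}, Corollary~\ref{cor:power} gives the order of $\kappa(m)$ for all power pairs. Here are some instances, with $L=\log(1/m)$.
\[
\begin{array}{l|l}
\text{parameters}&\text{order of }\kappa(m)\\ \hline
\alpha>1,\ p>1& m\\
\alpha=1,\ p>1& mL\\
\alpha=p=1& mL^2\\
\alpha<1,\ p=2& m^{1-2(1-\alpha)/(d+2)}\\
1-2/d\le\alpha<1,\ p=1& m^\alpha L^{1-d(1-\alpha)/2}\\
\alpha<1-2/d,\ p=1& mL\\
1-1/d\le\alpha=p<1& m^{2p-1}\\
\alpha=p<1-1/d& m
\end{array}
\]
Constant densities give the right order in the first three rows and in the seventh. In the other rows concentrated densities do better. The arctangential example of \cite{KV}, which is not a power pair, is treated in Remark~\ref{rem:arctan}.

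Our tools are classical. We use Maz'ya's truncation method \cite{Maz,BCLS}, the spectral profile \cite{GMT}, dumbbells and the coarea argument as in \cite{Che}, reduction to two-point laws \cite{Hoe}, rearrangement \cite{Tal}, and the transition layers of Modica and Mortola \cite{Mod}. The idea of controlling the set where $r$ is small by the gradient term on intermediate levels comes from \cite{KV17,KV}.

Two questions are not settled here. For a fixed measure we find the order of $\kappa(m)$ but not its leading coefficient. Outside \eqref{eq:H} our description of the order covers only power pairs, and it concerns the monotone envelope of $\kappa(m)/m$.

\section{Main results}

We begin by fixing the class of densities in \eqref{eq:main}.

\begin{definition}
A function $r\ge0$ is \emph{admissible} if $r\in L^1(\mu)$ and $\Theta(r)\in H^1_{\rm loc}(\Omega)$. For such $r$, formulas \eqref{eq:ED} define $\E(r),\D(r)\in[0,\infty]$. The constant $\kappa(m)$ is the largest one for which \eqref{eq:main} holds for all admissible $r$.
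\end{definition}

\begin{remark}\label{rem:class}
In \cite{KV} one has $\psi\in C^1[0,\infty)$ and $|g|+sg'\in L^1(0,1)$. Then $s|g(s)|\le\int_0^s|g|\to0$ and $\Theta(1)^2\le\int_0^1sg'\int_0^1\psi''$, so \eqref{eq:zero} holds. The densities there are bounded and satisfy $G(r)\in H^1$, where $G(s)=\int_0^s\xi g'(\xi)\,d\xi$. For them $\Theta(\max(r,\varepsilon))$ is a Lipschitz function of $G(r)$. Letting $\varepsilon\to0$ shows that those of finite production are admissible, with the same production.
\end{remark}

The signs $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend only on $g$, $\psi$, $\Omega$ and $\rho_\infty$. The four theorems below are proved in Section~\ref{sec:ineq}.

\begin{theorem}[Criterion]\label{th:iff}
The following are equivalent:
\begin{enumerate}
\item $\lambda>0$;
\item $\kappa(m)>0$ for every $m>0$;
\item there is $C$ such that $\E(r)\le C\D(r)$ for all $r\in H^1(\mu)$ that are bounded away from zero and satisfy $r\le2$ and $\int r\,d\mu=1$.
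\end{enumerate}
Moreover, with $c,C>0$ depending only on $g$ and $\psi$,
\begin{equation}\label{eq:lin}
\kappa(m)\ge c\,m\min(\lambda,1)\quad(m\le1),\qquad \kappa(m)\le C\sqrt\lambda\quad(m\le 1/2).
\end{equation}
\end{theorem}

For $\lambda,m>0$ define
\begin{equation}\label{eq:kstar}
\kappa_*(\lambda,m)=\inf\frac{\lambda\theta_0\theta_1\big(\Theta(s_1)-\Theta(s_0)\big)^2+\theta_0W(s_0)+\theta_1W(s_1)}{\theta_0\psi(s_0)+\theta_1\psi(s_1)} .
\end{equation}
The infimum is over $\theta_0,\theta_1>0$ and $s_0,s_1\ge0$ with $\theta_0+\theta_1=1$, $\theta_0s_0+\theta_1s_1\ge m$ and $(s_0,s_1)\ne(1,1)$.

\begin{theorem}[Best constant for a given gap]\label{th:best}
If the gap of $\mu$ is at least $\lambda>0$, then $\kappa(m)\ge\kappa_*(\lambda,m)$. This bound is exact: for all $d$, $\lambda$, $m$ and $\varepsilon>0$ there are a cube $\Omega\subset\R^d$ and a smooth positive $\rho_\infty$ on $\overline\Omega$ with gap at least $\lambda$ and $\kappa(m)\le\kappa_*(\lambda,m)+\varepsilon$.
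\end{theorem}

For $m<1$, the choice $s_0=0$, $s_1=1$, $\theta_1=m$ gives $\kappa_*\le\lambda m\,\Theta(1)^2/\psi(0)$. Hence for $\lambda\le 1$ the first bound in \eqref{eq:lin} has the optimal order in both $\lambda$ and $m$.

We turn to a fixed measure. Put
\[
\Sigma(s)=\int_0^s\sqrt{W(\xi)}\,\Theta'(\xi)\,d\xi,\qquad \Theta_b=\Theta-\Theta(b),\qquad\Sigma_b=\Sigma-\Sigma(b).
\]
For $0\le b\le h$ and $0<v\le1$, let
\[
Q_d(b,h,v)=v^{(1-2/d)_+}\,\Theta_b(h)^2\qquad(d\ne2).
\]
In the plane a logarithmic correction appears:
\begin{gather*}
Q_2(b,h,v)=\inf_{E>0}\Big\{E+\int_b^h\frac{\Theta(h)-\Theta(s)}{\ell_E(s)}\,\Theta'(s)\,ds\Big\},\\
\ell_E(s)=\log\Big(2+\frac{E}{\sqrt v\,(E+\Sigma_b(s))}\Big).
\end{gather*}
Observe that $Q_2\le\Theta_b(h)^2$. Finally, set
\begin{equation}\label{eq:F}
F(m)=\inf_{\substack{0\le b\le1/2\\ h\ge\max(b,m)}}\Big\{W(b)+mw(h)+\Big(\frac mh\Big)^{1-1/d}\Sigma_b(h)+Q_d\Big(b,h,\frac mh\Big)\Big\}.
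\end{equation}
The four terms are the background, bulk, surface and capacitary costs of a droplet of height $h$ and volume $m/h$ on a background of height $b$.

\begin{theorem}[Order of the optimal constant]\label{th:order}
Assume \eqref{eq:H}. Then, for all $g$ and $\psi$ satisfying \eqref{eq:g}--\eqref{eq:zero}, we have $\kappa(m)\asymp F(m)$ for all sufficiently small $m$.
\end{theorem}

For general $\mu$ we use the \emph{spectral profile}
\[
\Lambda(v)=\inf\Big\{\frac{\int|\nabla f|^2d\mu}{\int f^2d\mu}\colon 0\le f\in H^1(\mu),\ 0<\mu[f>0]\le v\Big\},\qquad 0<v\le\frac12 .
\]
It is nonincreasing, and
\begin{equation}\label{eq:Lam}
\lambda/2\le\Lambda(1/2)\le\lambda .
\end{equation}
The left bound follows from $\Var_\mu f\ge\mu[f=0]\int f^2d\mu$. The right one follows by splitting a function at its median. Under \eqref{eq:H}, the coarea formula gives $\int|\nabla f^2|\,d\mu\gtrsim v^{-1/d}\int f^2d\mu$ for the competitors $f$. By the Cauchy-Schwarz inequality,
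\begin{equation}\label{eq:FK}
\Lambda(v)\gtrsim v^{-2/d},\qquad\text{and in particular }\lambda>0 .
\end{equation}

\begin{theorem}[Arbitrary equilibrium measures]\label{th:profile}
Let $\lambda>0$ and let $(g,\psi)$ be a power pair. Then for $0<m\le1/8$,
\[
\inf_{0<m'\le m}\frac{\kappa(m')}{m'}\asymp\gamma(m):=\inf_{0<v\le1/2}\Big\{1+w\Big(\frac mv\Big)+\Big(\frac mv\Big)^{\alpha+p-2}\Lambda(v)\Big\}.
\]
\end{theorem}

For a power pair, let $k$ be the number of ones among $\alpha$ and $p$, and put
\[
A_-=(1-\alpha)_++(1-p)_+,\qquad A_+=(\alpha-1)_++(p-1)_+,\qquad n=\frac{\alpha+p-1}2 .
\]
Then $A_-<1$, $A_+-A_-=2n-1$ and $\Theta(s)=s^n/n$. The function $\tilde w=1+w$ satisfies
\begin{equation}\label{eq:wt}
\tilde w(h)\asymp h^{-A_-}\log^k(e/h)\quad(h\le1),\qquad \tilde w(h)\asymp h^{A_+}\log^k(eh)\quad(h\ge1).
\end{equation}
Consequently,
\begin{equation}\label{eq:reg}
\tilde w(s)\asymp\tilde w(h)\quad(h\le s\le 4h),\qquad s\tilde w(s)\lesssim h\tilde w(h)\quad(s\le h).
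\end{equation}

\begin{corollary}\label{cor:power}
Assume \eqref{eq:H} and \eqref{eq:power}. As $m\to0$,
\[
\kappa(m)\asymp m^{1-2\vartheta/d}\Big(\log\frac1m\Big)^{k(1-\vartheta)},\qquad
\vartheta=\begin{cases}\dfrac{dA_-}{dA_++2},&\alpha+p\ge2-2/d,\\[2ex] \dfrac{dA_+}{dA_--2},&\alpha+p<2-2/d.\end{cases}
\]
\end{corollary}

\begin{proof}
Let $L=\log(1/m)$ and $N(h)=m^{-2/d}h^{A_+-A_-+2/d}$. By Theorem~\ref{th:profile} and \eqref{eq:FK},
\[
\kappa(m)\gtrsim m\inf_{h>0}\big(\tilde w(h)+N(h)\big).
\]
In \eqref{eq:F} take $b=0$ and $h\ge m$, and put $v=m/h$. Then $Q_d\le v^{1-2/d}\Theta(h)^2\asymp mN(h)$. By \eqref{eq:reg} we have $\Sigma(h)\lesssim\sqrt{h\tilde w(h)}\,\Theta(h)$, so $v^{1-1/d}\Sigma(h)\lesssim m\sqrt{\tilde w(h)N(h)}$. Theorem~\ref{th:order} gives
\[
\kappa(m)\lesssim m\big(\tilde w(h)+N(h)\big)\qquad(h\ge m).
\]

Suppose $\alpha+p\ge2-2/d$ and let $h_*=(m^{2/d}L^k)^{1/(A_++2/d)}$, which lies in $[m,1)$ for small $m$. Then $\tilde w$ decreases on $(0,h_*]$ and $N$ is nondecreasing. Otherwise let $h_*=(m^{2/d}L^k)^{-1/(A_--2/d)}>1$. Then $N$ decreases and $\tilde w$ increases on $[h_*,\infty)$. In both cases $|\log h_*|\asymp L$, and \eqref{eq:wt} gives
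\[
\tilde w(h_*)\asymp N(h_*)=m^{-2\vartheta/d}L^{k(1-\vartheta)}.
\]
So $h_*$ minimizes $\tilde w+N$ up to a constant factor.
\end{proof}

\begin{corollary}\label{cor:lsi}
Let $\lambda>0$, $\alpha=p=1$ and $0<\beta\le2$. Then $\kappa(m)\gtrsim m\log^\beta(1/m)$ for small $m$ if and only if $\Lambda(v)\gtrsim\log^\beta(1/v)$ for small $v$. For $\beta=1$ this is equivalent to a logarithmic Sobolev inequality for $\mu$.
\end{corollary}

\begin{proof}
Here $\gamma(m)=\inf_v\{1+\log^2(m/v)+\Lambda(v)\}$. By Theorem~\ref{th:profile}, the first property means $\gamma(m)\gtrsim\log^\beta(1/m)$. It implies the second on taking $v=m$. For the converse, distinguish $v\ge\sqrt m$ and $v<\sqrt m$.

The last assertion is known, and we recall the argument. A logarithmic Sobolev inequality gives $\Lambda(v)\gtrsim\log(1/v)$ by Jensen's inequality. Conversely, let $f\ge0$ and $\int f^2d\mu=1$. Test $\Lambda(4^{-j})$ with $\min\{(f-2^j)_+,2^j\}$ and sum over $j\ge1$. This yields $\int f^2\log f^2d\mu\lesssim1+\int|\nabla f|^2d\mu$. Such a defective inequality and a positive gap imply a logarithmic Sobolev inequality \cite[Proposition~5.1.3]{BGL}.
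\end{proof}

\begin{remark}\label{rem:arctan}
Assume \eqref{eq:H}, and let $g(s)=\frac12\log\frac{2s^2}{1+s^2}$ and $\psi(s)=s\log s-s+1$. Then $\kappa(m)\asymp mL^2$ for $d\le2$ and $\kappa(m)\asymp mL$ for $d\ge3$, where $L=\log(1/m)$.

Indeed, $w(s)\asymp\log^2s$ near $0$ and $\Theta(s)\asymp\min(\sqrt s,1)$, while $w(s)\asymp\log s$ and $\Sigma(s)\asymp\log^{3/2}s$ near infinity. The upper bounds follow from \eqref{eq:F} with $b=h=m$ and with $(b,h)=(0,m^{-2})$, respectively. For the lower bounds let $\varepsilon=1/(2d)$. Competitors with $b\ge m$ or $h\le m^\varepsilon$ cost $\gtrsim mL^2$, and the others have $\Theta_b(h)^2\gtrsim m^\varepsilon$. If $d\le2$, either $\log h\ge L^2$ and $w(h)\gtrsim L^2$, or $Q_d\gtrsim m^\varepsilon/L^2$. If $d\ge3$, either $h\ge m^{-\varepsilon}$ and $w(h)\gtrsim L$, or $Q_d\gtrsim m^{1-1/d}$.
\end{remark}

\begin{remark}
Under the hypotheses of \cite{KV}, the weak solutions of \cite[Theorem~3.6]{KV} satisfy $\partial_t\E\le-\D$, have entropy at most the initial one, and keep mass at least $m=\|\min(\rho^0,\rho_\infty)\|_{L^1}$. Hence $\E(r(t))\le e^{-\kappa(m)t}\E(r(0))$ for a.e.\ $t$, and our results quantify the rate obtained there.
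\end{remark}

\section{Inequalities}\label{sec:ineq}

We need two lemmas. The first contains a variant of \cite[Lemma~4.3]{KV}.

\begin{lemma}\label{lem:point}
There is $C=C(g,\psi)$ such that for all $s\ge0$,
\[
\psi(s)\le\psi(0)1_{[s\le1/4]}+CW(s),\qquad s\le2\cdot1_{[s\ge1/2]}+CW(s).
\]
In particular,
\begin{equation}\label{eq:defect}
\E(r)\le\psi(0)+C\D(r).
\end{equation}
\end{lemma}

\begin{proof}
By convexity $\psi(s)\le(s-1)\psi'(s)$, so $\psi(s)/W(s)\le(s-1)/(sg(s))$ for $s\neq 0,1$. The last function is bounded for $s\ge1/4$, since $g'(1)>0$ and $g$ increases. For $s\le1/4$ we have $\psi(s)\le\psi(0)$. The second bound holds because $w\ge\min(w(1/2),w(2))>0$ outside $[1/2,2]$.
\end{proof}

\begin{lemma}\label{lem:cond}
Let $0<v\le1/2$, $R>\Lambda(v)$ and $1<q\le2$. There is $\phi\in H^1(\mu)$ with $0\le\phi\le1$, $\mu[\phi>0]\le v$ and $\mu[\phi=1]>0$ such that
\[
\mu[0<\phi<1]\le6(q-1)\,\mu[\phi=1],\qquad\int|\nabla\phi|^2d\mu\le\frac{24R}{q-1}\,\mu[\phi=1].
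\]
\end{lemma}

\begin{proof}
Take a competitor $f$ for $\Lambda(v)$ with quotient less than $R$. For $j\in\mathbb Z$ put
\[
\phi_j=\min\Big\{1,\frac{(f-q^j)_+}{q^{j+1}-q^j}\Big\},\qquad v_j=\mu[f\ge q^j],\qquad T=\sum_jq^{2j}v_{j+1}.
\]
Summing a geometric series under the integral gives $(q^2-1)T\le\int f^2d\mu\le q^2(q^2-1)T$. Therefore
\begin{gather*}
\sum_jq^{2j}(v_j-v_{j+1})=(q^2-1)T\le3(q-1)T,\\
\sum_jq^{2j}\int|\nabla\phi_j|^2d\mu=\frac1{(q-1)^2}\int|\nabla f|^2d\mu\le\frac{12R}{q-1}\,T .
\end{gather*}
Hence some $j$ with $v_{j+1}>0$ satisfies
\[
\frac{v_j-v_{j+1}}{3(q-1)}+\frac{q-1}{12R}\int|\nabla\phi_j|^2d\mu\le2v_{j+1},
\]
and we take $\phi=\phi_j$.
\end{proof}

In proving lower bounds on $\kappa$ we may assume $\D(r)<\infty$. If $\lambda>0$, truncation then shows that $\Theta(r)\in H^1(\mu)$, so \eqref{eq:poinc} applies to it.

\begin{proof}[Proof of Theorem~\ref{th:iff}]
Let $\lambda>0$, $m\le1$ and $\int r\,d\mu\ge m$. Put $\mu_0=\mu[r\le1/4]$ and $\mu_1=\mu[r\ge1/2]$. Writing the variance as a double integral, we get
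\[
\lambda\mu_0\mu_1\big(\Theta(1/2)-\Theta(1/4)\big)^2\le\lambda\Var_\mu\Theta(r)\le\D(r).
\]
By Lemma~\ref{lem:point}, $m\le2\mu_1+C\D(r)$ and $\E(r)\le\psi(0)\mu_0+C\D(r)$. Thus
\[
m\,\E(r)\le2\psi(0)\mu_0\mu_1+C\D(r)\le C(1+\lambda^{-1})\D(r).
\]
This is the first bound in \eqref{eq:lin}. Since $\kappa$ is nondecreasing, (1) implies (2). Clearly (2) implies (3).

Suppose now that $\lambda=0$. We first show that $\Lambda\equiv0$. Take $u_j$ with mean zero, $\|u_j\|_{L^2(\mu)}=1$ and $\|\nabla u_j\|_{L^2(\mu)}\to0$. As $\Omega$ is connected, every weak limit point is a constant, hence zero. Rellich's theorem on balls gives $u_j\to0$ in $\mu$-measure. The functions $(|u_j|-1/2)_+$ have $L^2(\mu)$-norm at least $1/2$, while their gradients and the measures of their positivity sets tend to zero. So $\Lambda\equiv0$.

Apply Lemma~\ref{lem:cond} with $v,R\to0$ and $q=1+\sqrt R$. We obtain functions $\phi_j$ with
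\[
v_j:=\mu[\phi_j=1]\to0,\qquad\mu[0<\phi_j<1]+\int|\nabla\phi_j|^2d\mu=o(v_j).
\]
Fix $s\in(0,1)$ and let $r_j=s\phi_j+(1+\eta_j)(1-\phi_j)$, where $\eta_j=O(v_j)$ is chosen so that $\int r_j\,d\mu=1$. The functions $W$ and $\Theta'$ are bounded on $[s,2]$, and $W(1+\eta)=o(\eta)$. Hence $\D(r_j)\le W(s)v_j+o(v_j)$, whereas $\E(r_j)\ge\psi(s)v_j$. So (3) would imply $\psi(s)\le CW(s)$ for all $s\in(0,1)$. This contradicts $W(0)=0<\psi(0)$.

It remains to prove the second bound in \eqref{eq:lin}. For $\lambda\ge1$ use $r\equiv2$. For $\lambda<1$, by \eqref{eq:Lam} we may apply Lemma~\ref{lem:cond} with $v=1/2$, any $R\in(\lambda,1)$ and $q=1+\sqrt R$. The function $r=\Theta^{-1}((1-\phi)\Theta(1))$ has mass at least $1/2$. It satisfies $\E(r)\ge\psi(0)\mu[\phi=1]$ and $\D(r)\le C\sqrt R\,\mu[\phi=1]$. Let $R\downarrow\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:best}]
Let $\omega$ be the law of $r$ under $\mu$, and let $M\ge m$ be its mean. By \eqref{eq:poinc},
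\[
\D(r)\ge\int\Phi\,d\omega,\qquad\Phi(s)=\lambda\Big(\Theta(s)-\int\Theta(r)\,d\mu\Big)^2+W(s).
\]
With $Z=\int(s-M)_+d\omega=\int(M-s)_+d\omega$ we have
\[
\omega=\omega(\{M\})\,\delta_M+\frac1Z\iint_{s_0<M<s_1}\big[(s_1-M)\delta_{s_0}+(M-s_0)\delta_{s_1}\big]\,d\omega(s_0)\,d\omega(s_1),
\]
where the last term is absent if $Z=0$. Thus $\omega$ is a mixture of laws $\omega'$ with mean $M$ and at most two atoms. For each of them, \eqref{eq:kstar} gives
\[
\int\Phi\,d\omega'\ge\lambda\Var_{\omega'}\Theta+\int W\,d\omega'\ge\kappa_*(\lambda,m)\int\psi\,d\omega' .
\]
Integrating over the mixture proves the lower bound.

For exactness, fix a competitor in \eqref{eq:kstar} whose quotient is below $\kappa_*+\varepsilon$. By continuity we may assume that $\theta_0s_0+\theta_1s_1>m$, and that the quotient stays below $\kappa_*+\varepsilon$ when $\lambda$ is replaced by some $\lambda'>\lambda$. Consider the function equal to $\theta_0/\delta$, $\lambda'\theta_0\theta_1\delta$ and $\theta_1/\delta$ on the consecutive thirds of $[0,3\delta]$. Smooth its jumps monotonically within two subintervals of the middle third, each of length $\delta^2$, and normalize it to a probability density $\varrho$. As $\delta\to0$, the masses of the thirds tend to $\theta_0$, $0$ and $\theta_1$, and
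\[
\int_\delta^{2\delta}\frac{dx}{\varrho}\to\frac1{\lambda'\theta_0\theta_1}.
\]

Let $\int|u'|^2\varrho\,dx=1$. By the Cauchy-Schwarz inequality, the oscillation of $u$ on each outer third is $O(\delta)$. Its squared oscillation on the middle third is at most $(\lambda'\theta_0\theta_1)^{-1}+o(1)$. So the variance of $u$ is at most $1/\lambda'+o(1)$, uniformly in $u$. On $\Omega=(0,3\delta)^d$ let $\mu$ be the product of $\varrho\,dx_1$ with uniform measures. The gap of a product is the smallest gap of its factors, and the uniform factors have gap $\pi^2/(9\delta^2)$. Thus the gap of $\mu$ is at least $\lambda$ for small $\delta$.

Take $r=s_0$ for $x_1\le\delta$ and $r=s_1$ for $x_1\ge2\delta$, with $\partial_1\Theta(r)$ proportional to $1/\varrho$ in between. Its mass exceeds $m$ for small $\delta$. The ratio $\D(r)/\E(r)$ tends to the chosen quotient with $\lambda'$ in place of $\lambda$.
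\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:order}]
\emph{Step 1: the bound $\kappa\lesssim F$.}
Fix $(b,h)$ as in \eqref{eq:F} and put $v=m/h$. We construct $r$ with mass at least $m$, with $\E(r)\gtrsim1$, and with $\D(r)$ bounded by a multiple of the expression in \eqref{eq:F}.

Let $v_0>0$ be a small constant, fixed below, and let $m\le v_0/2$. If $b=h$ or $v\ge v_0$, then $h\le1/2$ and $r\equiv h$ will do. Indeed, $\D(r)=W(h)$ equals $W(b)$ in the first case and is at most $mw(h)/v_0$ in the second. So assume $b<h$ and $v<v_0$.

After a translation, $\Omega$ contains a ball $\{|z|\le R_0\}$ of $\mu$-measure at most $1/2$. Let $R=Kv^{1/d}$, with the constant $K$ chosen so that $\mu[|z|\le R]\ge v$. Put $Y=\Theta_b(h)$ and $s(y)=\Theta^{-1}(\Theta(h)-y)$ for $0\le y\le Y$. Given a positive function $\sigma$, solve
\[
x'(y)=\frac1{\sigma+\sqrt{W(s(y))}},\qquad x(0)=R .
\]
Define $r=h$ for $|z|\le R$, $r=s(y)$ for $|z|=x(y)$, and $r=b$ for $|z|\ge x(Y)$. Then $\Theta(r)$ is Lipschitz, and $|\nabla\Theta(r)|=\sigma+\sqrt{W(r)}$ in the layer $R<|z|<x(Y)$. Provided $x(Y)\le R_0$, the mass of $r$ is at least $m$, $\E(r)\ge\psi(1/2)/2$, and
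\[
\D(r)\lesssim W(b)+mw(h)+\mathcal L,\qquad\mathcal L=\int_0^Y\big(\sigma+\sqrt{W(s(y))}\big)\,x(y)^{d-1}\,dy .
\]
Note that $\sqrt{W(s(y))}\,dy=-d\Sigma_b(s(y))$.

For $d\ge3$ take $\sigma=Y/R$. Then $x\le2R$ and $\mathcal L\lesssim R^{d-2}Y^2+R^{d-1}\Sigma_b(h)$. For $d=1$ take $\sigma=2Y/R_0$. Then $x\le R+R_0/2$ and $\mathcal L\lesssim Y^2+\Sigma_b(h)$.

For $d=2$ fix $E>0$. The function $\ell(y)=\ell_E(s(y))$ is nondecreasing, and the integral in the definition of $Q_2$ equals $I=\int_0^Yy\,dy/\ell(y)$. The function $J(y)=\int_{y/2}^Yd\xi/\ell(\xi)$ is positive and decreasing, and it satisfies
\[
J(y)\ge\frac y{2\ell(y)},\qquad\int_0^YJ\,dy\le2I .
\]
Take $\sigma=4J(y)/x$. Then $(\log x)'\le1/(4J)$, so the solution exists on $[0,Y]$ and
\[
\log\frac{x(y)}R\le\frac y{4J(y)}\le\frac{\ell(y)}2 .
\]
By the definition of $\ell_E$, this gives both $x\lesssim v^{1/4}$ and
\[
x(y)\lesssim\sqrt v+v^{1/4}\big(E/\Sigma_b(s(y))\big)^{1/2}.
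\]
Hence
\[
\mathcal L\lesssim I+\sqrt v\,\Sigma_b(h)+v^{1/4}\sqrt{E\,\Sigma_b(h)}\lesssim I+E+\sqrt v\,\Sigma_b(h),
\]
and we optimize in $E$. In every dimension $x(Y)\le R_0$ once $v_0$ is small enough.

\emph{Step 2: reductions for the bound $\kappa\gtrsim F$.}
Let $m\le1/8$. Taking $b=h$ in \eqref{eq:F} gives
\begin{equation}\label{eq:const}
F(m)\le2W(h)\qquad(m\le h\le1/2).
\end{equation}
In particular $F\lesssim1$. Let $r$ have mass at least $m$, and write $D=\D(r)$. If $\mu[r\ge1/2]\ge1/4$, the mass is at least $1/8$, and Theorem~\ref{th:iff} gives $F\E(r)\lesssim D$. So assume $\mu[r\ge1/2]<1/4$. Then $D>0$ by Theorem~\ref{th:iff}. In view of \eqref{eq:defect}, it suffices to prove $F(m)\lesssim D$.

Let $r^*$ be the nonincreasing rearrangement of $r$ on $(0,1)$ with respect to $\mu$. Put $U=\Theta(r^*)$ and $S=\Sigma(r^*)$. We have $\int_0^1W(r^*)\,dt\le D$. Lemma~\ref{lem:PS}, the identity $S'=\sqrt{W(r^*)}\,U'$ and the Cauchy-Schwarz inequality give
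\begin{equation}\label{eq:1d}
\int_0^{1/2}t^{2-2/d}|U'|^2dt+\int_0^{1/2}t^{1-1/d}|S'|\,dt\lesssim D .
\end{equation}
Choose $t_0\in(1/4,1/2)$ such that $b:=r^*(t_0)$ satisfies $W(b)\le4D$. Note that $b\le1/2$. If $b\ge m/2$, apply \eqref{eq:const} with $h=\max(b,m)\le2b$. Since $w(h)\le w(b)$, we get $F\le4W(b)\le16D$.

We may therefore assume $b<m/2$. Then $\int_0^{t_0}r^*dt\ge m/2$. Let $t_1\le t_0$ be the least number with $\int_0^{t_1}r^*dt=m/2$. For $0<t<t_1$ put $v(t)=m/r^*(t)$. By monotonicity $v(t)\ge2t$, and $\omega=2\,dt/v(t)$ is a probability measure on $(0,t_1)$.

\emph{Step 3: choice of the height.}
Define
\[
X(t)=m\,w(r^*(t))+v(t)^{1-1/d}\big(S(t)-S(t_0)\big)+Z(t),
\]
where
\[
Z(t)=\begin{cases}v(t)^{(1-2/d)_+}\big(U(t)-U(t_0)\big)^2,&d\ne2,\\ \big(U(t)-U(\min(v(t),t_0))\big)^2,&d=2.\end{cases}
\]
We claim that $\int X\,d\omega\lesssim D$. The first term contributes $2\int_0^{t_1}W(r^*)\,dt\le2D$. For $d=1$ the other two are $\lesssim D$ pointwise, by \eqref{eq:1d}. For $d\ge2$, since $v(t)\ge t$, the second term contributes at most
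\[
2\int_0^{t_0}t^{-1/d}\int_t^{t_0}|S'(\tau)|\,d\tau\,dt\lesssim\int_0^{t_0}\tau^{1-1/d}|S'|\,d\tau\lesssim D .
\]
For $d\ge3$, Hardy's inequality gives
\[
\int Z\,d\omega\le2\int_0^{t_0}t^{-2/d}\big(U(t)-U(t_0)\big)^2dt\lesssim\int_0^{t_0}t^{2-2/d}|U'|^2dt\lesssim D .
\]
For $d=2$, the Cauchy-Schwarz inequality gives $Z(t)\le2\sqrt{v(t)}\int_t^{t_0}\sqrt\tau\,|U'|^2d\tau$. Hence
\[
\int Z\,d\omega\le4\int_0^{t_0}t^{-1/2}\int_t^{t_0}\sqrt\tau\,|U'|^2d\tau\,dt=8\int_0^{t_0}\tau|U'|^2d\tau\lesssim D .
\]
This proves the claim.

Fix $t$ with $X(t)\lesssim D$, and put $h=r^*(t)\ge b$ and $v=m/h$. If $h\le4m$, then \eqref{eq:const} at the level $\max(h,m)$ gives $F\le8mw(h)\lesssim D$. Otherwise $(b,h)$ is a competitor in \eqref{eq:F}, and $t<v<1/4<t_0$. For $d\ne2$ we then have $F\le W(b)+X(t)\lesssim D$. For $d=2$ it remains to show that $Q_2(b,h,v)\lesssim D$.

\emph{Step 4: the planar term.}
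For $\tau\ge v$ put $z=1+\log(\tau/v)$ and $y(z)=\Theta(h)-U(\min(\tau,t_0))\ge0$. Then $y(1)^2=Z(t)\lesssim D$, and $\int_1^\infty|y'|^2dz\lesssim D$ by \eqref{eq:1d}. Hardy's inequality yields
\begin{equation}\label{eq:hardy}
\int_1^\infty\frac{y(z)^2}{z^2}\,dz\lesssim D .
\end{equation}
Also by \eqref{eq:1d}, there is $E\asymp D$ such that $\sqrt\tau\,(S(\tau)-S(t_0))\le E$ for all $\tau\le t_0$.

Let $b<s<h$ and suppose that $y(z)\le\Theta(h)-\Theta(s)$. Then $\tau<t_0$ and $r^*(\tau)\ge s$, so $\sqrt\tau\,(E+\Sigma_b(s))\le2E$. It follows that
\[
z\le1+2\log\frac{2E}{\sqrt v\,(E+\Sigma_b(s))}\le6\ell_E(s).
\]
Thus $y(z)>\Theta(h)-\Theta(s)$ whenever $z>6\ell_E(s)$, and note that $6\ell_E(s)>1$. Now
\[
y(z)^2=2\int_b^h\big(\Theta(h)-\Theta(s)\big)\,1_{[\Theta(h)-\Theta(s)<y(z)]}\,\Theta'(s)\,ds ,
\]
so Fubini's theorem gives
\[
\int_1^\infty\frac{y(z)^2}{z^2}\,dz\ge\frac13\int_b^h\frac{\Theta(h)-\Theta(s)}{\ell_E(s)}\,\Theta'(s)\,ds .
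\]
Together with \eqref{eq:hardy} and $E\asymp D$, this proves $Q_2\lesssim D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:profile}]
Taking $v=1/2$ and using \eqref{eq:Lam} and \eqref{eq:wt}, we get
\begin{equation}\label{eq:gam}
\gamma(m)\lesssim\tilde w(4m),\qquad m\gamma(m)\lesssim1\qquad(m\le1/8).
\end{equation}
Moreover, for $m'\le m\le1/8$,
\begin{equation}\label{eq:mono}
m'\gamma(m')\lesssim m\gamma(m),\qquad\gamma(m)\lesssim\gamma(m').
\end{equation}
The first bound follows from \eqref{eq:reg}, because $m\gamma(m)$ is the infimum over $v$ of $v\,(h\tilde w(h)+h^{2n}\Lambda(v))$ with $h=m/v$. For the second, consider a competitor $v'$ for $\gamma(m')$ and let $h=m'/v'$. If $h\ge2m$, use $v=m/h\ge v'$ in $\gamma(m)$. If $h<2m$, use $\tilde w(h)\ge\tilde w(4m)$ and \eqref{eq:gam}.

By \eqref{eq:mono}, the lower bound in the theorem reduces to $\kappa(m)\gtrsim m\gamma(m)$. Let $r$ have mass $M\ge m$. If $M\ge1/8$, Theorem~\ref{th:iff} and \eqref{eq:gam} apply. If $M<1/8$, then by \eqref{eq:defect}, \eqref{eq:gam} and \eqref{eq:mono} it suffices to show that $M\gamma(M)\lesssim\D(r)$.

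For $j\ge1$ let $h_j=2^jM$, so that $\mu[r>h_j]\le2^{-j}$. Test $\Lambda(2^{-j})$ with
\[
\min\big\{(\Theta(r)-\Theta(h_j))_+,\ \Theta(h_{j+1})-\Theta(h_j)\big\}.
\]
The gradients of these functions live on disjoint sets, so
\[
\sum_{j\ge1}\Lambda(2^{-j})\,h_j^{2n}\,\mu[r\ge h_{j+1}]\lesssim\D(r).
\]
If $h_{j+1}\le s<h_{j+2}$, the choice $v=2^{-j}$ and \eqref{eq:reg} give
\[
s\gamma(M)\lesssim s\tilde w(s)+\Lambda(2^{-j})h_j^{2n}.
\]
If $0<s<h_2$, then $s\gamma(M)\lesssim s\tilde w(s)$ by \eqref{eq:gam}. Substituting $s=r$ and integrating, we obtain $M\gamma(M)\lesssim M+\D(r)$. Finally, $\E(r)\ge\psi(1/8)$ by Jensen's inequality, so $M\lesssim\D(r)$ by Theorem~\ref{th:iff}.

For the upper bound fix $v\le1/2$ and let $h=m/v$. Take $\phi$ from Lemma~\ref{lem:cond} with $q=2$ and $R=2\Lambda(v)$, and put $r=h\phi^{1/n}$. Then $\Theta(r)=\Theta(h)\phi$. The mass $m'$ of $r$ lies between $h\,\mu[\phi=1]$ and $m$, and $\E(r)\ge\psi(0)/2$. By \eqref{eq:reg},
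\[
\D(r)\lesssim\mu[\phi=1]\big(h\tilde w(h)+h^{2n}\Lambda(v)\big)\le m'\big(\tilde w(h)+h^{2n-1}\Lambda(v)\big).
\]
Hence $\kappa(m')/m'\lesssim\tilde w(h)+h^{\alpha+p-2}\Lambda(v)$, and we optimize in $v$.
\end{proof}

\appendix
\section{A rearrangement inequality}

The following form of the P\'olya-Szeg\H{o} principle is standard.

\begin{lemma}\label{lem:PS}
Assume \eqref{eq:H}. Let $0\le u\in H^1(\mu)$ and $U(t)=\inf\{y\colon\mu[u>y]\le t\}$. Then $U$ is locally absolutely continuous on $(0,1/2]$, and
\[
\int_0^{1/2}t^{2-2/d}|U'|^2dt\lesssim\int_\Omega|\nabla u|^2d\mu .
\]
\end{lemma}

\begin{proof}
The function $H(t)=\int_{[u>U(t)]}|\nabla u|^2d\mu$ is nondecreasing. Let $0<t<t'\le1/2$. For $U(t')<y<U(t)$ we have $t\le\mu[u>y]\le t'$, and the set $A=[U(t')<u<U(t)]$ has $\mu$-measure at most $t'-t$. The coarea formula, \eqref{eq:H} and the Cauchy-Schwarz inequality give
\[
t^{1-1/d}\big(U(t)-U(t')\big)\lesssim\int_A|\nabla u|\,d\mu\le(t'-t)^{1/2}\big(H(t')-H(t)\big)^{1/2}.
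\]
Summing over disjoint intervals proves local absolute continuity. Letting $t'\downarrow t$ gives $t^{2-2/d}|U'|^2\lesssim H'$ a.e., and it remains to integrate.
\end{proof}

\end{document}
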